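\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EX}{\mathbb{E}_X}
\newcommand{\E}{\mathbf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\op}{\overline{p}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oM}{\overline{M}}

\begin{document}
\title[Dyson's rank, overpartitions, and equidistribution]{Dyson's rank, overpartitions, and equidistribution modulo powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
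Parkin and Shanks conjectured that the partition function is equidistributed modulo $2$. We prove statements of this kind for the rank and the cranks of overpartitions. As $m$ and $n$ vary, the binary digits of the number of overpartitions of $n$ with Dyson rank $m$, from the sixth digit on, behave like independent fair coins. For the two residual cranks we determine the full limiting distribution of every finite block of counts, modulo every power of $2$. The results are unconditional and hold in every arithmetic progression, including those on which the overpartition function has a Ramanujan-type congruence.
\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Write $p(n)$ for the number of partitions of $n$. Ramanujan found arithmetic progressions on which $p(n)$ is divisible by $5$, by $7$ and by $11$, and Ono \cite{On} showed that such progressions exist for every prime $\ell\geq5$. Away from congruences of this type, the residues of $p(n)$ are expected to look random. The basic instance is the conjecture of Parkin and Shanks \cite{PS} that $p(n)$ is odd half of the time. Far less is known in this direction. Choi \cite{Ch} recently proved that $p(n)$ meets every residue class infinitely often when the modulus is prime to $6$, and lower bounds for the number of values in certain classes can be found in \cite{BGS,Wan}. To our knowledge, neither parity is known to occur with positive density.

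The situation is similar for the statistics that refine $p(n)$. The \emph{rank} of a partition, introduced by Dyson \cite{Dy}, is obtained by subtracting the number of parts from the largest part. The same definition applies to \emph{overpartitions}, in which one copy of each part size may carry an overline. Let $\op(n)$ count the overpartitions of $n$, and let $\oN(m,n)$ count those of rank $m$. Following work of Bringmann and Ono \cite{BO} on partitions, Bringmann and Lovejoy \cite{BL} related these numbers to weak Maass forms. They deduced Ramanujan-type congruences for the number of overpartitions with rank in a given residue class, and they named questions of distribution among the topics left for later work.

Here we prove that the numbers $\oN(m,n)$ do behave randomly modulo powers of $2$. This may be unexpected, because their sum $\op(n)$ does not. Mahlburg \cite{Ma} conjectured, and Kim \cite{Ki} recently proved, that any fixed power of $2$ divides $\op(n)$ for almost all $n$.

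We first say how pairs $(m,n)$ are counted. Fix $\frac16<\alpha<\beta<1$ and a coset $\cC$ of $A\Z^2$ in $\Z^2$, where $A\geq1$. For each large $X$ choose $K_1,K_2$ with
\[
X^{\alpha}\leq K_1<K_2\leq X^{\beta},\qquad \log(K_2/K_1)\geq(\log X)^{1/5}.
\]
Let $\EX$ denote the average, with weights proportional to $1/m$, over the pairs $(m,n)\in\cC$ with $K_1<m\leq K_2$ and $X<n\leq2X$. The \emph{density} of a set of pairs is the limit as $X\to\infty$ of the average of its indicator function. The rank of a typical overpartition of $n$ has order $\sqrt n$, and the range may be chosen so that $m=n^{1/2+o(1)}$ throughout.

\begin{theorem}\label{rank}
Let $j,d\geq1$, and let $b_0,\dots,b_{d-1}$ be integers. The pairs $(m,n)$ such that
\[
\left\lfloor \oN(m,n+t)/32\right\rfloor\equiv b_t\pmod{2^j}\qquad(0\leq t<d)
\]
have density $2^{-jd}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $j\geq5$. In every coset $\cC$, the pairs for which $\oN(m,n)$ lies in a given class modulo $2^j$ have upper density at most $2^{5-j}$.
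\end{corollary}

So no congruence for $\op(An+B)$ modulo $64$ comes from congruences for the individual rank counts, even if a set of exceptions of density zero is allowed.

For cranks we obtain the complete answer. Bringmann, Lovejoy and Osburn \cite{BLO} attached two \emph{residual cranks} to an overpartition. Their counting functions are defined by
\[
\sum_{m,n}\oM_1(m,n)u^mq^n=(-q;q)_\infty\,C(u;q),\qquad
\sum_{m,n}\oM_2(m,n)u^mq^n=\frac{(-q;q)_\infty}{(q;q^2)_\infty}\,C(u;q^2),
\]
where $(a;q)_\infty:=\prod_{r\geq0}(1-aq^r)$ and $C(u;q):=(q;q)_\infty/\big((uq;q)_\infty(q/u;q)_\infty\big)$.

\begin{theorem}\label{crank}
Let $\oM$ be $\oM_1$ or $\oM_2$, let $j,d\geq1$, and let $b_{i,t}$ be integers. The pairs $(m,n)$ such that
\[
\oM(m+i,n+t)\equiv 8\,b_{i,t}\pmod{2^{j+3}}\qquad(0\leq i,t<d)
\]
have density $2^{-jd^2}$.
\end{theorem}

In other words, the table of crank counts looks locally like an array of independent, uniformly distributed elements of $8\Z_2$.

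Both theorems come from one result on the coefficients of Lerch sums. Call $f:\Z\to\Z$ \emph{admissible} if it vanishes on the negative integers and has the following properties.
\begin{enumerate}
\item[(A1)] For every $j$ there is a $C$ such that $2^j\mid f(z)$ whenever more than $C$ odd primes divide $z$ exactly once.
\item[(A2)] We have $f(p)\equiv f(2p)\equiv8\pmod{16}$ for all primes $p\equiv3\pmod8$.
\end{enumerate}
Put $e(x):=e^{2\pi ix}$, and for $m\geq0$ let
\[
G_f(m,n):=\sum_{k\geq1}(-1)^{k-1}f\big(n-k(k+m)\big).
\]

\begin{theorem}\label{general}
Suppose that $f$ is admissible and $A$ is even. Let $\xi_{i,t}\in\Z[\frac12]$ be zero for all but finitely many $(i,t)\in\Z^2$. Assume that $8\xi_{i,t}\notin\Z$ for some $(i,t)$ such that $m+i$ is odd on $\cC$. Then
\[
\lim_{X\to\infty}\EX\,e\Big(\sum_{i,t}\xi_{i,t}\,G_f(m+i,n+t)\Big)=0.
\]
\end{theorem}

\noindent{\it Three remarks.}

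\noindent 1) We know of no earlier equidistribution theorem for the residues of rank or crank counts. Our results do not reach the Parkin--Shanks conjecture itself. They say nothing about ordinary partitions or odd moduli, for which no analogue of (A1) is expected. We also do not determine the five lowest digits of $\oN(m,n)$.

\noindent 2) The proof starts from a recurrence of the kind found by Dyson \cite{Dy2}. It expresses the difference of two values of $G_f$ as a sum of $f$ over a short arc of a parabola. We show that the nonzero terms on a random arc obey a Poisson law, as primes in short intervals do under the prime tuple conjecture \cite{Ga2}. The difficulty is that we have no description of the support of $f$ modulo $2^j$. We know only that it lies among the almost primes, and this turns out to be enough. The argument, in Section \ref{secPoisson}, borrows the transference idea of Green and Tao \cite{GT}.

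\noindent 3) The weight $1/m$ is needed only because Lemma \ref{regular} discards a few dyadic ranges of $m$.

\smallskip
In Section \ref{secOver} we show that $\op$ is admissible. Section \ref{secReduction} reduces Theorem \ref{general} to the case of a single index $i$. Sections \ref{secSieve} and \ref{secRate} contain the sieve and Fourier estimates, and Section \ref{secPoisson} completes the proof of Theorem \ref{general}. Theorems \ref{rank} and \ref{crank} are deduced in Section \ref{secProofs}.

\section{Overpartitions modulo powers of two}\label{secOver}

\begin{proposition}\label{admissible}
The function $\op$ is admissible. Moreover $8\mid\op(n)$ unless $n$ is a square or twice a square.
\end{proposition}

For (A1) we use the induction on prime factors that Zhao \cite{Zh} introduced for central $L$-values. Let $\mathbb{K}$ be a number field, and let $v$ be the valuation at a prime above $2$, with value group $\Z$. Let $\chi_0$ be a primitive real character of conductor $e_0\in\{1,4,8\}$. Write $\omega(n)$ for the number of prime divisors of $n$.

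\begin{lemma}\label{zhao}
Let $\Phi:\Q/\Z\to\mathbb{K}$ be such that $v(\Phi(a/e_0n))$ is bounded below for $a\in\Z$ and odd $n$. Suppose that for each odd prime $p$ we have
\[
\sum_{i=0}^{p-1}\Phi\Big(\frac{x+i}p\Big)=c_p\Phi(x)-\epsilon\,\Phi(px),
\]
where $\epsilon\in\{0,1\}$ and $v(c_p-1-\epsilon)\geq1$. For odd squarefree $n$ and $d\mid n$ put
\[
T(d,n):=\sum_{a\in(\Z/e_0n\Z)^\times}\chi_0(a)\Big(\frac ad\Big)\Phi\Big(\frac a{e_0n}\Big).
\]
Then $v(T(n,n))\geq\omega(n)-O(1)$.
\end{lemma}

\begin{proof}
After scaling we may assume that the values $\Phi(a/e_0n)$ are $v$-integral. Let $p\nmid 2n$ and $\chi:=\chi_0(\frac{\cdot}{d})$. Each unit modulo $e_0n$ has $p$ lifts modulo $e_0np$, and exactly one of them is divisible by $p$. The hypothesis therefore gives
\[
T(d,np)=\big(c_p-(1+\epsilon)\chi(p)\big)\,T(d,n),
\]
and the factor in front has positive valuation. Hence $v(T(d,n))\geq v(T(d,d))+\omega(n/d)$. Also $\sum_{d\mid n}(\frac ad)=\prod_{p\mid n}(1+(\frac ap))$ is divisible by $2^{\omega(n)}$ when $(a,n)=1$. Thus $\sum_{d\mid n}T(d,n)$ has valuation at least $\omega(n)$. Induction on $\omega(n)$ gives $v(T(n,n))\geq\omega(n)$.
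\end{proof}

\begin{proof}[Proof of Proposition \ref{admissible}]
Let $\theta:=\sum_{n\in\Z}q^{n^2}$. Gauss's identity gives $\sum\op(n)(-q)^n=1/\theta$. If $c_i(n)$ counts the ordered representations of $n\geq1$ as a sum of $i$ squares of positive integers, it follows that
\[
(-1)^n\op(n)\equiv-2c_1(n)+4c_2(n)-8c_3(n)\pmod{16}.
\]
If $n$ is neither a square nor twice a square, then $c_1(n)=0$ and $c_2(n)$ is even, so $8\mid\op(n)$. Now let $n=p$ or $2p$ with $p\equiv3\pmod8$. Then $c_1(n)=c_2(n)=0$. Exchanging the last two squares shows that $c_3(n)$ has the parity of the number of positive solutions of $x^2+2y^2=n$, which is one. This proves (A2).

For (A1) we may take $j\geq3$. Then $1/\theta\equiv\theta^{2^j-1}\pmod{2^j}$. The right side belongs to the lattice of forms with integer coefficients in $M_{\lambda+1/2}(\Gamma_0(4))$, where $\lambda:=2^{j-1}-1$. This lattice is finitely generated, and it is stable under $U(4)$ and the Hecke operators $T(p^2)$. By the formulas for these operators, the coefficient of such a form at $n_0l^2$ is an integer combination of coefficients of such forms at $n_0$. So it suffices to find a basis of the space, with coefficients in a number field $\mathbb{K}$, whose members $\sum a(n)q^n$ satisfy
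\begin{equation}\label{goal}
v(a(n_0))\to\infty\quad\text{as }\omega(n_0)\to\infty,\quad n_0\text{ squarefree}.
\end{equation}
We may fix the class of $n_0$ in $\Q_2^\times/\Q_2^{\times2}$. Let $n$ be the odd part of $n_0$. The character of $\Q(\sqrt{(-1)^\lambda n_0})$ is then $\chi=\chi_0(\frac{\cdot}{n})$ with $\chi_0$ fixed.

The Eisenstein subspace is spanned by Cohen's series \cite{Co} and its image under $U(4)$. For these two forms $a(n_0)$ is a constant multiple of $L(1-\lambda,\chi)$. Let $\Phi$ be the periodic Bernoulli function of degree $\lambda$. Lemma \ref{zhao} applies with $c_p=p^{1-\lambda}$ and $\epsilon=0$, and $T(n,n)=-\lambda(e_0n)^{1-\lambda}L(1-\lambda,\chi)$. This gives \eqref{goal}.

The cusp forms have a basis of eigenforms of the $T(p^2)$ with $p$ odd. Each corresponds to a newform $F=\sum b(n)q^n$ of weight $2\lambda$ and level $1$ or $2$ \cite{Ni}. Waldspurger's theorem \cite{Wal} states that
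\[
a(n_0)^2=c\,n^{\lambda-1/2}L(F\otimes\chi,\lambda),
\]
where $c$ depends only on the eigenform and on the square class that we fixed. We may assume $c\neq0$. Put
\[
\Phi(x):=c'\int_x^{i\infty}F(z)(z-x)^{\lambda-1}\,dz .
\]
The corresponding sum $T(n,n)$ is a constant times the Gauss sum of $\chi$ times $L(F\otimes\chi,\lambda)$. So we can choose $c'$ such that $T(n,n)=n^{1-\lambda}a(n_0)^2$. The numbers $(e_0n)^{\lambda-1}\Phi(a/e_0n)$ lie in a finitely generated subgroup of $\C$, by the theory of modular symbols \cite[Chapter I]{MTT}. Compose $\Phi$ with a $\mathbb{K}$-linear projection $\C\to\mathbb{K}$. This leaves the above values of $T(n,n)$ unchanged, and the boundedness hypothesis of Lemma \ref{zhao} now holds. The equation $F|T(p)=b(p)F$ gives the other hypothesis, with $c_p=p^{1-\lambda}b(p)$ and $\epsilon=1$. Here $v(b(p))\geq1$, because by Tate \cite{Ta} a semisimple two-dimensional Galois representation in characteristic $2$ that is unramified at all odd primes is trivial. So \eqref{goal} holds in this case too.
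\end{proof}

\section{Reduction to a single parabola}\label{secReduction}

Fix an admissible $f$ and write $G:=G_f$. For a pair $(m,n)$ put
\[
z_k:=n-k(k+m),\qquad B(m,n):=(m+2,n-m-1).
\]
Then $B^h(m,n)=(m+2h,z_h)$ and $z_k\circ B^h=z_{k+h}$. For even $h\geq0$ it follows that
\begin{equation}\label{recurrence}
G-G\circ B^h=\sum_{k=1}^h(-1)^{k-1}f(z_k).
\end{equation}
The essential case of Theorem \ref{general} is the following.

\begin{proposition}\label{single}
Suppose that $A$ is even and $m$ is odd on $\cC$. Let $\xi_t\in\Z[\frac12]$ for $|t|\leq d$, with $8\xi_0\notin\Z$, and put $\Gamma(m,n):=\sum_t\xi_tG(m,n+t)$. Then $\EX\,e(\Gamma)\to0$.
\end{proposition}

We prove this in Section \ref{secPoisson}. To deduce Theorem \ref{general} we use van der Corput's principle in the following form. Let $T$ be a fixed composition of translations and powers of $B$ that preserves $\cC$. It moves $m$ by $O(1)$ and $n$ by $O(X^\beta)$, so it changes the average of a bounded function by $o(1)$. Averaging over $T,\dots,T^V$ and applying the Cauchy--Schwarz inequality, we see that for real $\Theta$
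\begin{equation}\label{vdc}
\EX\,e(\Theta\circ T^u-\Theta)\to0\ \text{ for all }u\geq1\quad\Longrightarrow\quad\EX\,e(\Theta)\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Theta$ be the sum in the theorem. Regard $\xi_i:=(\xi_{i,t})_t$ as a finitely supported sequence in $\Q/\Z$, and fix $i_0$ such that $m+i_0$ is odd and $8\xi_{i_0}\neq0$. We induct on the number of $i$ with $\xi_i\neq0$. If there is only one, a translation reduces the claim to Proposition \ref{single}.

Otherwise choose $i_1\neq i_0$ with $\xi_{i_1}\neq0$. Let $T$ be the conjugate of $B^A$ for which
\[
T^u(m,n)=\big(m+2h,\ n-h(h+m+i_1)\big),\qquad h=Au.
\]
By (A1), any fixed $2^j$ divides $f(z)$ for almost all $z$. So \eqref{recurrence} shows that, outside a set of density zero, composition with $T^u$ turns $G(m+i,n+t)$ into $G(m+i,n+t+h(i-i_1))$ modulo $2^j$. Up to such a set, $\Theta\circ T^u-\Theta$ is therefore congruent modulo $1$ to a sum of the same type, in which $\xi_i$ is replaced by its difference with step $h(i-i_1)$. This removes $\xi_{i_1}$. It preserves the condition $8\xi_{i_0}\neq0$, since a nonzero finitely supported sequence is not periodic. The inductive hypothesis and \eqref{vdc} finish the proof.
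\end{proof}

\section{A sieve weight and sums along parabolas}\label{secSieve}

Until the end of Section \ref{secPoisson} we keep the data of Proposition \ref{single}. Choose $j$ with $2^j\xi_t\in\Z$ for all $t$, and let $C\geq1$ be as in (A1). Put
\[
L:=\log X,\qquad\tau:=\log L,\qquad w:=L^{1/10},\qquad W:=\operatorname{lcm}(1,\dots,\lfloor w\rfloor),\qquad H:=\lfloor L^3\rfloor .
\]
Note that $W=X^{o(1)}$. We write $a\lesssim b$ for $|a|\leq\tau^{O(1)}b$, and we call a quantity \emph{negligible} if it is $O_D(L^{-D})$ for every $D$. Implied constants may depend on all fixed parameters.

Let $K$ be a power of $2$ with $X^\alpha/2\leq K\leq X^\beta$. Let $\E$ be the uniform average over all integer points of the box $K<m\leq2K$, $X<n\leq2X$. Our estimates are uniform in $K$.

Put $\varphi(z):=\sum_t\xi_tf(z+t)\in\Q/\Z$, and let $s$ be the indicator function of
\[
\{z\in[X/2,3X]:\ \varphi(z)\neq0\}.
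\]
Let $\mathcal Q$ be the set of primes between $\exp(\tau^2)$ and $X^{1/\tau^3}$, and let $\omega^*(z)$ be the number of $p\in\mathcal Q$ with $p\parallel z$. Define
\[
\nu(z):=\tau^{C-\omega^*(z)},\qquad
\mu:=\tau^C\prod_{p\in\mathcal Q}\Big(1-\frac{1-1/\tau}{p}\Big).
\]
By (A1) and Mertens' theorem,
\begin{equation}\label{majorant}
s(z)\leq\sum_{|t|\leq d}\nu(z+t),\qquad\mu\lesssim1/L .
\end{equation}

We denote the elementary symmetric functions by $e_r$. If $|1+g_k|\leq1$ for all $k$, then
\begin{equation}\label{bonferroni}
\Big|\prod_k(1+g_k)-\sum_{i<r}e_i\big((g_k)\big)\Big|\leq e_r\big((|g_k|)\big).
\end{equation}
Indeed, the difference equals $\sum_{k_1<\dots<k_r}g_{k_1}\cdots g_{k_r}\prod_{k>k_r}(1+g_k)$.

\begin{lemma}\label{sieve}
Let $\ell_1,\dots,\ell_b$ be $O(1)$ affine forms with integer coefficients in $O(1)$ variables. Suppose that modulo every $p\in\mathcal Q$ each form is nonconstant, and any two vanish together on a proportion at most $p^{-2}$ of all points. Then the average of $\prod_i\nu(\ell_i)$ over a box with sides $\gg X^{1/20}$ is $\mu^b$ up to a negligible error.
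\end{lemma}

\begin{proof}
Write $\prod_i\nu(\ell_i)=\tau^{Cb}\prod_{p\in\mathcal Q}(1-y_p)$. Here $y_p\in[0,1]$ depends on the variables modulo $p^2$, and its mean is $\bar y_p=b(1-1/\tau)/p+O(p^{-2})$. Let $r:=\lceil\tau^2\rceil$. There are $X^{o(1)}$ products of at most $r$ distinct $y_p$, and each has period $X^{o(1)}$. So for $i\leq r$ the average of $e_i((y_p))$ is $e_i((\bar y_p))+O(X^{-1/21})$. Moreover $e_r((\bar y_p))\leq(b\tau+1)^r/r!$ is negligible. Two applications of \eqref{bonferroni} show that our average is $\tau^{Cb}\prod(1-\bar y_p)$ up to a negligible error. The claim follows because $\sum_{p\in\mathcal Q}p^{-2}$ is negligible.
\end{proof}

\begin{lemma}\label{uniform}
Let $r\geq0$ be fixed, and let $a_0,\dots,a_r$ be nonzero integers with $|a_i|\leq H$. Let $F_i(u_0,\dots,u_r)$, $0\leq i\leq r$, be bounded functions such that $F_i$ does not depend on $u_i$. Then the average of
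\[
\Big(\nu\Big(z+W\sum_ia_iu_i\Big)-\mu\Big)\prod_iF_i
\]
over $1\leq u_i\leq X^{1/20}$ is negligible, uniformly in $z$.
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality once for each $i$, doubling the variable $u_i$ and removing $F_i$. The $2^{r+1}$-th power of the average is then bounded by a constant times the average of
\[
\prod_{\epsilon\in\{0,1\}^{r+1}}\Big(\nu\Big(z+W\sum_ia_iu_i^{(\epsilon_i)}\Big)-\mu\Big).
\]
No prime of $\mathcal Q$ divides $Wa_i$, so the linear parts of these forms are pairwise independent modulo each such prime. Expand the product and apply Lemma \ref{sieve}. The main terms cancel.
\end{proof}

For $F:\Z\to\C$ let $PF(z)$ be the average of $F(z+Wu)$ over the integers $|u|\leq X^{1/7}$. Lemma \ref{sieve} and \eqref{majorant} give the pointwise bound
\begin{equation}\label{sup}
Ps\lesssim1/L .
\end{equation}
For a set $I$ of positive integers put
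\[
\T_IF(m,n):=\sum_{k\in I}F(z_k),\qquad\T_h:=\T_{\{1,\dots,h\}} .
\]
For finitely supported functions on $\Z$ and on $(K,2K]\times\Z$ we use the norms
\[
\|F\|^2:=\frac1X\sum_z|F(z)|^2,\qquad\|\Psi\|^2:=\frac1{KX}\sum_{K<m\leq2K}\ \sum_{n\in\Z}|\Psi(m,n)|^2 .
\]
Let $\widehat F(x):=\sum_zF(z)e(xz)$. Finally, let $\fM\subset\R/\Z$ be the set of points within $2L/K$ of a fraction with denominator at most $w$.

\begin{lemma}\label{fourier}
Let $w\leq h\leq H$ and $I\subset\{1,\dots,h\}$. For $x\notin\fM$ we have
\begin{equation}\label{minor}
\frac1K\sum_{K<m\leq2K}\Big|\sum_{k\in I}e\big(xk(k+m)\big)\Big|^2\ll\frac{h^2}{w}.
\end{equation}
Consequently, for all finitely supported $F$,
\begin{equation}\label{operator}
\|\T_IF\|^2\ll\frac{h^2}w\|F\|^2+\frac{h^2}X\int_{\fM}|\widehat F|^2,\qquad
\|\T_I(F-PF)\|\ll\frac h{\sqrt w}\|F\| .
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{minor} is at most $h\sum_{|a|<h}|K^{-1}\sum_me(xam)|$. A term of this sum is $O(1/L)$ unless $ax$ is within $L/K$ of an integer. Two such values of $a$ differ by more than $w$, because $x\notin\fM$. So there are $O(h/w)$ of them, which proves \eqref{minor}. Parseval's identity in $n$ gives the first bound in \eqref{operator}. The second follows, since the Fourier multiplier of $1-P$ is $O(WX^{1/7}L/K)$ on $\fM$, which is negligible.
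\end{proof}

\section{The density of the support on a parabola}\label{secRate}

The rate at which the parabola $(z_k)$ should meet the support of $\varphi$ is
\[
R(m,n):=\frac1H\,\T_HPs\,(m,n).
\]
By \eqref{sup} we have $R\lesssim1/L$. We show that $R$ also gives the rate on shorter arcs, and that it is rarely much smaller than $1/L$.

\begin{lemma}\label{regular}
Apart from $\lesssim w$ exceptional values of $K$, we have
\[
\E\,|\T_hPs-hR|\lesssim w^{-1/2}\qquad\text{for all }w^2\leq h\leq L\tau^4 .
\]
\end{lemma}

\begin{proof}
Let $\fM_0\subset\fM$ be the set of points within $1/(KL^4)$ of a fraction with denominator at most $w$. A given point lies in $\fM\setminus\fM_0$ for only $O(\tau)$ values of $K$. Since $\|Ps\|^2\lesssim L^{-2}$, all but $\lesssim w$ values of $K$ satisfy
\[
\frac1X\int_{\fM\setminus\fM_0}|\widehat{Ps}|^2\leq\frac1{wL^2}.
\]
Fix such a $K$, and put
\[
\Delta(x):=\frac1K\sum_{K<m\leq2K}\Big|\frac1h\sum_{k\leq h}e\big(xk(k+m)\big)-\frac1H\sum_{k\leq H}e\big(xk(k+m)\big)\Big|^2 .
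\]
Outside $\fM$ we have $\Delta\ll1/w$ by \eqref{minor}. On $\fM_0$ the summands are within $O(1/L)$ of a function of $k$ with period at most $w$. Hence $\Delta\ll(w/h+1/L)^2\ll1/w$ there too. By Parseval's identity,
\[
\|h^{-1}\T_hPs-R\|^2=\frac1X\int_0^1|\widehat{Ps}|^2\Delta\lesssim\frac1{wL^2},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
Among the pairs in the box with $m$ odd, all but a proportion $o(1)$ satisfy $R\geq1/(L\tau^3)$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of $z\in[X/2,3X]$ of the form $p$ or $2p$ with $p\equiv3\pmod8$ prime. For $z\in\mathcal P$ we have $\xi_0f(z)\notin\Z$ by (A2). If nevertheless $\varphi(z)=0$, then $2^j\nmid f(z+t)$ for some $t\neq0$. Hence
\[
s(z)\geq1_{\mathcal P}(z)-\sum_{0<|t|\leq d}\nu(z)\nu(z+t).
\]
By Lemma \ref{sieve}, the operator $P$ sends the last sum to a function that is $\lesssim L^{-2}$. Let $\vartheta(z):=\log p$ on $\mathcal P$ and $\vartheta:=0$ elsewhere, so that $\vartheta\leq2L\cdot1_{\mathcal P}\leq2L\nu$. It suffices to show that $H^{-1}\T_HP\vartheta\gg\tau^{-2}$ for almost all pairs with $m$ odd.

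Let $\rho(z):=\prod_{p\leq w}(1-1/p)^{-1}$ if $z\in[X/2,3X]$ has no odd prime factor up to $w$ and is congruent to $3$ modulo $8$ or to $6$ modulo $16$. Let $\rho(z):=0$ otherwise. We use the prime number theorem in almost all short progressions, a consequence of Huxley's density estimate (see \cite{Ko}). It states that for $X^{1/6+\varepsilon}\leq y\leq X$, $l\leq L$ and $(a,l)=1$, the quantity
\[
\frac1{Xy^2}\int_{X/5}^{3X}\Big|\sum_{\substack{x<p\leq x+y\\ p\equiv a\ (l)}}\log p-\frac y{\phi(l)}\Big|^2dx
\]
is negligible. For $l\leq w$, the mean of $\rho$ on each class modulo $\operatorname{lcm}(l,16)$ is the value that this theorem predicts for $\vartheta$. Now apply Gallagher's inequality \cite[Lemma 1]{Ga1},
\[
\int_{|x|\leq1/(2y)}\Big|\sum_za_ze(xz)\Big|^2dx\ll\frac1{y^2}\int_{\R}\Big|\sum_{x<z\leq x+y}a_z\Big|^2dx,
\]
with $y=K/(4L)$ on each arc of $\fM$. We find that $X^{-1}\int_{\fM}|\widehat\vartheta-\widehat\rho\,|^2$ is negligible. Since $P\vartheta\lesssim1$ and $\rho\lesssim1$, the first bound in \eqref{operator} gives
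\[
\|H^{-1}\T_HP(\vartheta-\rho)\|\lesssim w^{-1/2}.
\]

It remains to bound $\T_HP\rho$ from below. On the box it equals $\T_H\rho$, because $\rho$ has period $W$ on $[X/2,3X]$. For odd $m$ the polynomial $k(k+m)$ takes every even value modulo $16$. So on some class of $k$ modulo $16$ we have $z_k\equiv3\pmod8$ or $z_k\equiv6\pmod{16}$. An odd prime $p$ divides $z_k$ for at most two classes of $k$ modulo $p$, and $H\sim w^{30}$. Brun's sieve \cite[Chapter 2]{HR} now gives $\T_H\rho\gg H/(\log w)^2\gg H\tau^{-2}$.
\end{proof}

\section{A Poisson law}\label{secPoisson}

Call $\sigma:\Z^2\to[0,1]$ \emph{slowly varying} if $\sigma(m+Wv,n+Wu)-\sigma(m,n)$ is negligible, uniformly in $m,n$ and in $|u|,|v|\leq X^{1/10}$. The next lemma is the main step. It shows that on a random arc, a function supported where $\varphi\neq0$ may be replaced by its local mean.

\begin{lemma}\label{moments}
Let $\sigma$ be slowly varying, let $w\leq h\leq L\tau^4$, and let $r\geq1$ be fixed. Let $g_1,\dots,g_h$ be functions with $|g_k|\leq2s$, where $g_k$ depends only on the parity of $k$. Then
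\[
\E\,\sigma\,e_r\big((g_k(z_k))_{k\leq h}\big)-\E\,\sigma\,e_r\big((Pg_k(z_k))_{k\leq h}\big)\lesssim w^{-1/2}.
\]
\end{lemma}

\begin{proof}
Assign each $k\leq h$ independently and uniformly to one of $r$ sets $I_1,\dots,I_r$. Then $e_r((x_k))$ is $r^r/r!$ times the expected value of $\prod_i\sum_{k\in I_i}x_k$. We split each $I_i$ by parity and replace one factor at a time. It then suffices to prove that
\begin{equation}\label{onefactor}
\E\,\Psi\cdot\T_{I_1}(g-Pg)\lesssim w^{-1/2},\qquad\Psi:=\sigma\prod_{i=2}^r\T_{I_i}F_i ,
\end{equation}
where the $I_i$ are disjoint, $g$ is one of the $g_k$, and each $F_i$ is one of the $g_k$ or $Pg_k$. We set $\Psi:=0$ outside the box.

We first note that $\|\Psi\|\lesssim1$. A factor $\T_{I_i}Pg_k$ is $\lesssim1$ by \eqref{sup}. For the other factors we bound a fixed moment of $\T_hs$, using \eqref{majorant} and expanding. There are $O(h^b)$ terms that involve exactly $b$ distinct forms $z_k+t$. These forms in $(m,n)$ satisfy the hypothesis of Lemma \ref{sieve}, and $\nu\leq\tau^C$. So each such term has mean $\lesssim L^{-b}$, as required.

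Now put
\[
\psi(z):=\sum_{k\in I_1}\frac1K\sum_{K<m\leq2K}\Psi\big(m,z+k(k+m)\big).
\]
The left side of \eqref{onefactor} equals $X^{-1}\sum_zg(z)(\psi-P\psi)(z)$. By duality, the second bound in \eqref{operator} gives $\|\psi-P\psi\|\lesssim Lw^{-1/2}$. We claim that for $|t|\leq d$
\begin{equation}\label{claim}
\frac1X\sum_z\big(\nu(z+t)-\mu\big)\,|(\psi-P\psi)(z)|^2\quad\text{is negligible.}
\end{equation}
Granting this, the Cauchy--Schwarz inequality and \eqref{majorant} bound the square of the left side of \eqref{onefactor} by
\[
\Big(\frac4X\sum_zs(z)\Big)\Big(\frac1X\sum_{|t|\leq d}\sum_z\nu(z+t)\,|(\psi-P\psi)(z)|^2\Big)\lesssim\frac1L\cdot\frac1L\cdot\frac{L^2}w=\frac1w .
\]

To prove \eqref{claim}, expand the square and insert the definitions of $\psi$ and $\Psi$, leaving $P\psi$ unexpanded. We obtain $L^{O(1)}$ sums of the form
\[
\frac1{XK^2}\sum_{z,m,m'}\big(\nu(z+t)-\mu\big)\,\sigma'(z,m,m')\prod_{i=1}^{r'}F_i'(z+a_im_i+b_i).
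\]
Here $r'\leq2r-2$, the $F'_i$ are bounded, and each $m_i$ is $m$ or $m'$. Each $a_i$ is the difference of an element of $I_1$ and an element of one of $I_2,\dots,I_r$, so $0<|a_i|\leq h$. The function $\sigma'$ is a product of values of $\sigma$, values of $P\psi$ or its conjugate, and indicator functions of the ranges of summation. It is at most $L^{O(1)}$ in size, and it is supported on $O(XK^2)$ triples. If we translate its argument by $W$ times an integer vector of length at most $X^{1/15}$, then its total absolute change, divided by $XK^2$, is negligible.

Let $\mathbf v_0:=(1,0,0)$. For $i\geq1$ let $\mathbf v_i:=(a_i,-1,0)$ if $m_i=m$, and $\mathbf v_i:=(a_i,0,-1)$ if $m_i=m'$. Translate $(z,m,m')$ by $W\sum_iu_i\mathbf v_i$ and average over $1\leq u_i\leq X^{1/20}$. At negligible cost we may leave $\sigma'$ untranslated. The $i$-th factor of the product does not depend on $u_i$. So for each $(z,m,m')$ the average over the $u_i$ is negligible by Lemma \ref{uniform}. This proves \eqref{claim}.
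\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Let $K$ be a value that is not exceptional in Lemma \ref{regular}. We choose the length of the arc according to the size of $R$. Fix a Lipschitz function $\kappa:\R\to[0,1]$, supported in $[1,4]$, with $\sum_{a\in\Z}\kappa(2^ax)=1$ for $x>0$. For $h=A2^a\leq4L\tau^3$ put
\[
\sigma_h:=\kappa(hR).
\]
Since $R\lesssim1/L$, only $O(\log\tau)$ of these functions are nonzero, and for them $h$ is a multiple of $A$ with $h\geq w^2$. We have $\sum_h\sigma_h\leq1$, and by Lemma \ref{lower} equality holds for almost all pairs with $m$ odd. Each $\sigma_h$ is slowly varying, by the definition of $P$.

Fix a large integer $V$. Let $\sigma=\sigma_h$ and $1\leq u\leq V$. Put
\[
g_k:=\big(e((-1)^{k-1}\varphi)-1\big)s,\qquad\Lambda:=\T_{uh}Ps .
\]
By \eqref{recurrence} we have $e(\Gamma-\Gamma\circ B^{uh})=\prod_{k\leq uh}(1+g_k(z_k))$ on the box. Note that $|1+g_k|=1$ and $|1+Pg_k|\leq1$. Apply \eqref{bonferroni} to both families, with a fixed $r$. Lemma \ref{moments} compares the main terms, and the same lemma applied to $s$ handles the remainder. Since $e_r((Ps(z_k)))\leq\Lambda^r/r!$, we obtain
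\[
\big|\E\,\sigma\,e(\Gamma-\Gamma\circ B^{uh})\big|\leq\E\,\sigma\Big(\prod_{k\leq uh}|1+Pg_k(z_k)|+\frac{2(2\Lambda)^r}{r!}\Big)+O(w^{-1/3}).
\]
With $c:=1-\cos(2\pi/2^j)$ we have $\operatorname{Re}g_k\leq-cs$. By \eqref{sup}, for large $X$,
\[
|1+Pg_k|^2\leq1-2c\,Ps+4(Ps)^2\leq\exp(-c\,Ps).
\]
So the product is at most $\exp(-c\Lambda/2)$. Both $\Lambda$ and $uhR$ are $\lesssim1$, so Lemma \ref{regular} lets us replace $\Lambda$ by $uhR$ with an error $O(w^{-1/3})$. On the support of $\sigma$ we have $u\leq uhR\leq4V$. Choosing $r$ with $2(8V)^r/r!\leq1/V$, we conclude that
\begin{equation}\label{decay}
\big|\E\,\sigma\,e(\Gamma-\Gamma\circ B^{uh})\big|\leq\big(e^{-cu/2}+V^{-1}\big)\,\E\,\sigma+O(w^{-1/3}).
\end{equation}

Let $\varpi(m,n):=1_{\cC}(m,n)K/m$. The map $B^{uh}$ preserves $\cC$, and it changes the box and the weight $K/m$ by a negligible amount. It changes $R$ by $\lesssim uh/(HL)$, so it changes $\sigma$ by $O(1/L)$. Therefore
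\[
\E\,\varpi\sigma\,e(\Gamma)=\E\Big(\varpi\sigma\cdot\frac1V\sum_{u=1}^Ve(\Gamma\circ B^{uh})\Big)+O(1/L).
\]
We apply the Cauchy--Schwarz inequality with weight $\sigma$, discard $\varpi\leq1$, and use the same invariance again. With \eqref{decay} this gives
\[
|\E\,\varpi\sigma\,e(\Gamma)|\leq c_1V^{-1/2}\,\E\,\sigma+O(w^{-1/6}),
\]
where $c_1$ depends only on $j$. Summing over $h$, we get
\[
|\E\,\varpi\,e(\Gamma)|\leq c_1V^{-1/2}+o(1).
\]

Finally, split $(K_1,K_2]$ into dyadic intervals. There are $\gg L^{1/5}$ of them, while $\lesssim L^{1/10}$ are exceptional and at most two are incomplete. Hence $\limsup_X|\EX\,e(\Gamma)|\ll V^{-1/2}$, with a constant that does not depend on $V$. Letting $V\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{rank} and \ref{crank}}\label{secProofs}

By subdividing $\cC$ we may assume that $A$ is even. We use the following form of Weyl's criterion. Let $Y$ be a vector of integer-valued functions of $(m,n)$, and let $D$ be a power of $2$. Suppose that $\EX\,e(\xi\cdot Y)\to0$ for every vector $\xi$ over $\Z[\frac12]$ such that $D\xi$ is not integral. Then every limiting distribution of $Y$ modulo $2^jD$ is invariant under translation by multiples of $D$. So $\lfloor Y/D\rfloor$ is equidistributed modulo $2^j$.

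\begin{proof}[Proof of Theorem \ref{rank}]
Lovejoy \cite{Lo} showed that for $m\geq1$
\[
\sum_n\oN(m,n)q^n=2\,\frac{(-q;q)_\infty}{(q;q)_\infty}\sum_{k\geq1}(-1)^{k-1}q^{k(k+m)}\,\frac{1-q^k}{1+q^k}.
\]
The quotient in front is $\sum\op(n)q^n$. With $G=G_{\op}$ it follows that
\begin{equation}\label{twostep}
\oN(m+2,n)-\oN(m,n)=-2G(m,n)+4G(m+1,n)-2G(m+2,n).
\end{equation}
Let $\Theta:=\sum_t\xi_t\oN(m,n+t)$ with $32\xi_t\notin\Z$ for some $t$, and let $T(m,n):=(m+2A,n)$. Summing \eqref{twostep} shows that $\Theta\circ T^u-\Theta$ has the form considered in Theorem \ref{general}, with $\xi_{1,t}=4\xi_t$ and $\xi_{2,t}=-4\xi_t$. One of $m+1$ and $m+2$ is odd on $\cC$. By Proposition \ref{admissible} and Theorem \ref{general} we have $\EX\,e(\Theta\circ T^u-\Theta)\to0$ for all $u\geq1$. Now \eqref{vdc} and Weyl's criterion give the theorem.
\end{proof}

Corollary \ref{cor} follows, since the class of $\oN(m,n)$ modulo $2^j$ determines that of $\lfloor\oN(m,n)/32\rfloor$ modulo $2^{j-5}$.

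\begin{proof}[Proof of Theorem \ref{crank}]
For $m\geq1$ the coefficient of $u^m$ in $C(u;q)$ is \cite{Gar}
\[
\frac1{(q;q)_\infty}\sum_{k\geq1}(-1)^{k-1}q^{k(k+2m-1)/2}(1-q^k).
\]
Let $f(z):=\op(z)$ for odd $z$ and $f(z):=\op(z/2)$ for even $z$. This function is admissible by Proposition \ref{admissible}, and we have
\begin{align*}
\oM_1(m,n)&=G_f(2m-1,2n)-G_f(2m+1,2n),\\
\oM_2(m,n)&=G_{\op}(2m-1,n)-G_{\op}(2m+1,n).
\end{align*}
Take $(2m-1,2n)$ or $(2m-1,n)$ as the new pair of variables. Up to $o(1)$, our average becomes a combination of finitely many averages of the same kind, with slightly different $\alpha$ and $\beta$, over cosets on which the first variable is odd. Consider a sum $\sum\xi_{i,t}\oM(m+i,n+t)$ in which $8\xi$ is not integral. It becomes a sum as in Theorem \ref{general}, whose coefficients are $\xi_{i,t}-\xi_{i-1,t}$ and in which every first argument is odd. Taking the least $i$ for which some $8\xi_{i,t}\notin\Z$, we see that the hypothesis of that theorem holds. So the numbers $\lfloor\oM(m+i,n+t)/8\rfloor$ are jointly equidistributed modulo $2^j$.

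It remains to check that $8\mid\oM(m,n)$ outside a set of density zero. Let $G(m',n')$ be one of the four values above. If it is not divisible by $8$, then by Proposition \ref{admissible} some $n'-k(k+m')$ is a square or twice a square. Completing the square shows that $4n'+m'^2$ has the form $x^2+y^2$ or $x^2+2y^2$. No prime $p\equiv7\pmod8$ divides such a number exactly once. These primes have a divergent sum of reciprocals, so such numbers make up a proportion $o(1)$ of any interval of length at least $X$. Applying this for each $m'$ finishes the proof.
\end{proof}

\end{document}
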